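\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathbf A}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
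\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Two quadrics with arbitrary singularities]{Strong approximation for the intersection of two quadrics with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\PP^n$, $n\geq4$, be a geometrically integral non-conical intersection of two quadrics over a number field, with a smooth rational point. We prove strong approximation with algebraic Brauer--Manin obstruction off one place for the smooth locus of the affine cone of $V$, minus any closed subset of codimension at least two. The only exceptions are the non-normal surfaces whose smooth locus is the affine plane, for which the statement can fail.
\end{abstract}

\maketitle

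\section{Introduction}

The subject of this paper is the following question on integral points.

\begin{question}\label{question}
Let $k$ be a number field and $v_0$ a place of $k$. Let $V\subset\PP^n_k$, $n\geq4$, be a geometrically integral complete intersection of two quadrics which is not a cone. Let $\widetilde V\subset\Af^{n+1}_k\setminus\{0\}$ be its punctured affine cone, let $Z\subset\widetilde V$ be closed of codimension at least $2$, and put $\widetilde U=\widetilde V^{\sm}\setminus Z$. Does $\widetilde U$ satisfy strong approximation with Brauer--Manin obstruction off $v_0$?
\end{question}

We keep this notation throughout. For rational points the corresponding problem has a long history. If $V^{\sm}(k)\neq\varnothing$, the smooth proper models of $V$ satisfy weak approximation with Brauer--Manin obstruction. This is due to Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD}, Coray and Tsfasman \cite{CorT}, Salberger and Skorobogatov \cite{SS}, and Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk}. The existence of a smooth rational point is governed by the next theorem, whose cases $n=5,6$ come from a recent preprint of Wei.

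\begin{thm}[\cite{CTSSD,CorT,HB,Mol,Wei26}]\label{thm:points}
Suppose that $n\geq6$ or that $V$ is singular. If a smooth proper model of $V$ has an adelic point orthogonal to its Brauer group, then $V^{\sm}(k)\neq\varnothing$.
\end{thm}

The strongest result on Question~\ref{question} known to us is that of Wei, Xu and Zhu. They applied it to the fibration method in rank four.

\begin{thm}[{\cite[Theorem 1.6]{WXZ}}]\label{thm:wxz}
Suppose that $n\geq5$, that $V$ has finitely many singular points, and that $V^{\sm}(k)\neq\varnothing$ if $n\leq6$. Then Question~\ref{question} has a positive answer. For $n\geq6$, $\widetilde U$ satisfies strong approximation off $v_0$.
\end{thm}

For $n=4$ they treat the singular del Pezzo surfaces other than Iskovskikh surfaces \cite[Theorem 2.4]{WXZ}. There they obtain central strong approximation, which allows the approximating point to meet the singular locus modulo primes. Recently, C.~Zhang \cite{Zha1,Zha2} proved arithmetic purity for the projective variety $V$ itself, when $V$ is smooth with a rational point and either $n=4$ or $n$ is large. Tschinkel and Z.~Zhang \cite{TZ} proved that a universal torsor with a rational point over a smooth quartic del Pezzo surface is rational.

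In this paper we remove the hypothesis on the singularities from Theorem~\ref{thm:wxz} and we include $n=4$.

\begin{thm}\label{thm:main}
Let $n\geq4$ and suppose that $V^{\sm}(k)\neq\varnothing$. If $n=4$, suppose that $V^{\sm}\not\simeq\Af^2_k$. Then $\widetilde U$ satisfies strong approximation with algebraic Brauer--Manin obstruction off $v_0$.

If $V$ is normal, one can in addition approximate the image in $V(k_{v_0})$ of the component at $v_0$ of the given adelic point.
\end{thm}

The surfaces with $V^{\sm}\simeq\Af^2_k$ are not normal, and they do have to be excluded (Remark~\ref{rem:sharp}). In particular, Theorem~\ref{thm:main} covers all quartic del Pezzo surfaces with a smooth rational point, whether smooth or singular. Combining it with Theorem~\ref{thm:points} gives the following.

\begin{cor}\label{cor:uncond}
Suppose that $n\geq6$, or that $V$ is singular and $V^{\sm}\not\simeq\Af^2_k$. Then Question~\ref{question} has a positive answer. If every form in the pencil defining $V$ has rank at least $5$ and some form has rank at least $7$, then $\widetilde U$ satisfies strong approximation off $v_0$.
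\end{cor}

The rank conditions hold when $n\geq6$ and $V$ has finitely many singular points. Apart from the exceptional surfaces, Question~\ref{question} is thus reduced to the existence of one rational point on a smooth $V$ in $\PP^4$ or $\PP^5$. We do not settle this problem; see Remark~\ref{rem:open}.

For normal $V$, Theorem~\ref{thm:main} follows by descent from a statement on universal torsors.

\begin{thm}\label{thm:torsor}
Suppose that $V$ is normal and $V^{\sm}(k)\neq\varnothing$. Then:
\begin{enumerate}[label=\upshape(\roman*)]
\item every universal torsor over $V^{\sm}$, minus any closed subset of codimension at least $2$, satisfies strong approximation off $v_0$;
\item if $U\subset V^{\sm}$ is the complement of a closed subset of codimension at least $2$, then $U(k)$ is dense in $U(\Ad_k)^{\Br_1(U)}$.
\end{enumerate}
\end{thm}

The proof in \cite{WXZ} applies the fibration method to the pencil of hyperplanes tangent to $V$ at a rational point. For $n=4$ this pencil can have five non-split fibers, and a form of rank $3$ gives it a double fiber. We therefore replace the associated quadric bundle by a symmetric product of large degree, whose vertical descent varieties are affine spaces (Section~\ref{sec:sym}). The use of cycles of large degree goes back to Salberger \cite{Sal}. It was applied to rational points on quartic del Pezzo surfaces in \cite{SS}. To return to $V$ we use an explicit map from the symmetric product to $V$, and we show that it contracts no divisor (Section~\ref{sec:proof}). This map is built from reflections, in the spirit of the Cassels--Pfister and Amer--Brumer theorems (see \cite{Bru}). The proofs of Theorems~\ref{thm:main} and~\ref{thm:torsor} use none of the approximation theorems for $V$ quoted above.

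\begin{terminology}
We write $\Ad_k$ for the adeles of $k$ and $\Ad_k^{v_0}$ for the adeles without the component at $v_0$. For a variety $Y$ we put $\overline Y=Y\times_k\kbar$ and $\Br_1(Y)=\Ker[\Br(Y)\to\Br(\overline Y)]$. We say that $Y$ satisfies \emph{strong approximation off $v_0$} (resp.\ \emph{with algebraic Brauer--Manin obstruction}) if $Y(k)$ is dense in the image of $Y(\Ad_k)$ (resp.\ of $Y(\Ad_k)^{\Br_1(Y)}$) in $Y(\Ad_k^{v_0})$. The second property implies its analogue for the full Brauer group.

A scheme over a field is \emph{split} if it has a geometrically integral open subscheme. An open subset of an integral variety is \emph{big} if its complement has codimension at least $2$. If $V$ is defined by $Q_1=Q_2=0$, the \emph{forms in the pencil} are the nonzero $\kbar$-linear combinations of $Q_1$ and $Q_2$, up to scalars.

Let $P$ be smooth and geometrically integral, with $\kbar[P]^*=\kbar^*$ and $\Pic(\overline P)$ finitely generated. For a group $S$ of multiplicative type there is an exact sequence \cite{CTS87}
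$$0\to H^1(k,S)\to H^1(P,S)\to\mathrm{Hom}_k(\widehat S,\Pic(\overline P))\to H^2(k,S),$$
whose last map is zero if $P(k)\neq\varnothing$. The image of a torsor in the third group is its \emph{type}. A torsor is \emph{universal} if its type is an isomorphism. By this sequence, $S$-torsors over a big open subset of $P$ extend to $P$.
\end{terminology}

\section{Strong approximation for symmetric products of quadric bundles}\label{sec:sym}

In this section we prove the arithmetic input for Theorem~\ref{thm:torsor}, which is Proposition~\ref{prop:sym}. We need a form of strong approximation that keeps some control at $v_0$.

Let $Y$ be a smooth geometrically integral variety with an action of a group $S$ of multiplicative type. Let $Y'\subset Y$ be a big open subset, not necessarily $S$-stable. A \emph{box} for $Y'$ is a product $\Omega=\prod_v\Omega_v$ of nonempty open sets such that:
\begin{itemize}
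\item $\Omega_v\subset Y'(k_v)$ for $v\neq v_0$, and for almost all $v$ it is the set of integral points of a fixed model of $Y'$;
\item $\Omega_{v_0}\subset Y(k_{v_0})$ is stable under $S(k_{v_0})$.
\end{itemize}
We say that $(Y,S)$ has \emph{property} (P) if every box for every big open subset contains a rational point. Then every big open subset satisfies strong approximation off $v_0$. Property (P) is unchanged if $Y$ is replaced by an $S$-stable big open subset. It holds for $S$ as soon as it holds for a group acting through a homomorphism to $S$. For a torsor, the group is understood to be the structure group.

The first lemma is a weighted version of an argument of Wei \cite{Wei21} and Cao--Xu \cite{CX}.

\begin{lemma}\label{lem:affine}
If $\Gm$ acts linearly on $W=\Af^N_k$ with positive weights, then $(W,\Gm)$ has property \textup{(P)}.
\end{lemma}

\begin{proof}
Let $\Omega$ be a box for $W'=W\setminus Z$. Pick $a\in W'(k)$, and let $\Sigma$ be the finite set of places $v\neq v_0$ with $a\notin\Omega_v$. The set $\Gm\cdot(Z-a)$ has dimension less than $N$. By weak approximation there is $b\in W(k)$ outside its closure, with $b\in\Omega_{v_0}$ and $a+b\in\Omega_v$ for $v\in\Sigma$. Then $\gamma(\lambda)=a+\lambda\cdot b$ defines a morphism $\Af^1\to W'$.

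The adele equal to $1$ on $\Sigma$ and to $0$ elsewhere is sent by $\gamma$ into $\prod_{v\neq v_0}\Omega_v$. By strong approximation, any compact neighbourhood of it in $\Ad_k^{v_0}$ contains infinitely many $\lambda\in k$. They are unbounded at $v_0$, because $k$ is discrete in $\Ad_k$. For $|\lambda|_{v_0}$ large we have $\gamma(\lambda)=\lambda\cdot(\lambda^{-1}\cdot a+b)\in\Omega_{v_0}$.
\end{proof}

Part (ii) of the next lemma is a variant of the easy fibration method \cite[Proposition 3.1]{CTX}.

\begin{lemma}\label{lem:fib}
Let $G$, $Y$ and $W$ be smooth geometrically integral varieties.
\begin{enumerate}[label=\upshape(\roman*)]
\item Let $\Phi:G\to Y$ be a morphism with a rational section, equivariant for a homomorphism $S'\to S$. Suppose that $(G,S')$ has \textup{(P)}. If $Y'$ and $\Phi^{-1}(Y')$ are big, then every box for $Y'$ contains a rational point. In particular, $(Y,S)$ has \textup{(P)} if $\Phi$ is flat.
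\item Let $\psi:Y\to W$ be $S$-equivariant, and let $S_1\subset S$ act trivially on $W$. Then $(Y,S)$ has \textup{(P)} provided that:
\begin{enumerate}[label=\upshape(\alph*)]
\item $(W,S)$ has \textup{(P)};
\item the generic fiber is geometrically integral, and the fibers over the points of codimension $1$ are split;
\item $(Y_w,S_1)$ has \textup{(P)} for all $w$ in a Hilbert subset of $W(k)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be a box for $Y'$.

(i) Each $\Phi^{-1}(\Omega_v)$ is nonempty, thanks to the section. For almost all $v$ it contains the integral points of a model of $\Phi^{-1}(Y')$, and such points exist by the Lang--Weil estimate. So the inverse image of $\Omega$ contains a box.

(ii) Let $w\in W$ have codimension at most $1$. The generic point of a geometrically integral open subscheme of $Y_w$ has codimension at most $1$ in $Y$. Hence it lies in $Y'$, and $\psi$ is smooth there. So there is a big open subset $W'\subset W$ over which the smooth locus of $\psi|_{Y'}$ has split fibers. By the Lang--Weil estimate and Hensel's lemma, at almost all places every integral point of $W'$ lifts to an integral point of $Y'$. Together with the implicit function theorem, this shows that $\prod_v\psi(\Omega_v)$ contains a box $\Theta$ for $W'$.

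Shrink the Hilbert subset so that, above its points, $Y_w$ is smooth and geometrically integral and $Y'_w$ is big in $Y_w$. After shrinking $\Theta_v$ at finitely many large finite places, all rational points of $\Theta$ lie in the Hilbert subset (\cite{Eke}, \cite[\S\S3.5--3.6]{Ser}). By (a) there is such a point $w$. The trace of $\Omega$ on $Y_w$ is a box for $Y'_w$, and (c) applies.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $P$ be smooth and geometrically integral, with $P(k)\neq\varnothing$, $\kbar[P]^*=\kbar^*$ and $\Pic(\overline P)$ finitely generated. Suppose that all universal torsors over $P$ have \textup{(P)}. Let $Y\to P$ be a torsor under a quasi-trivial torus $S$, with injective type $\lambda$. Then every box which meets $Y(\Ad_k)^{\Br_1(Y)}$ contains a rational point. If $H^1(k,\Coker\lambda)=0$, then $Y$ has \textup{(P)}.
\end{lemma}

\begin{proof}
Let $\cT\to P$ be a universal torsor, with group $T$. The map $\lambda$ is dual to a surjection $T\to S$, whose kernel $T'$ is dual to $\Coker\lambda$. Since $H^1(k,S)=0$, we have $\cT/T'\simeq Y$. So $\cT$ is a $T'$-torsor over $Y$.

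By descent theory \cite[Theorem 8.4, Proposition 8.12]{HS}, an adelic point of $Y$ lifts to an adelic point of a twist of this torsor if it is orthogonal to the classes $\chi\cup[\cT]\in\Br_1(Y)$, $\chi\in H^1(k,\widehat{T'})$. Such a twist is again a universal torsor over $P$, and it is flat over $Y$. The inverse image of a box containing the adelic point therefore contains a box, hence a rational point.
\end{proof}

\begin{lemma}\label{lem:quadric}
Let $K/k$ be a finite extension and $Q$ a projective quadric over $K$ of rank $m\geq3$ with a smooth $K$-point. Then the universal torsor over $R_{K/k}(Q^{\sm})$ has \textup{(P)}.
\end{lemma}

\begin{proof}
The variety $Q^{\sm}$ is the total space of a sum of copies of $\cO(1)$ over a smooth quadric $Q_0$ of rank $m$. Its geometric Picard group is a permutation module. So the universal torsor over $R_{K/k}(Q^{\sm})$ is unique, and it is the Weil restriction of the one over $Q^{\sm}$.

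If $m=3$, then $Q_0\simeq\PP^1_K$. If $m=4$, then $Q_0\simeq R_{K'/K}\PP^1$ for a quadratic \'etale algebra $K'$. In both cases the torsor is a big open subset of an affine space with positive weights, and Lemma~\ref{lem:affine} applies.

If $m\geq5$, the torsor is $Y=R_{K/k}(A)$, where $A$ is the smooth locus of the affine cone of $Q$. Let $Y'\subset Y$ be big and pick $e\in Y'(k)\subset A(K)$. Choose coordinates in which the cone is $xy+g(z)=0$ and $e=(0,1,0)$. Here $g$ has rank at least $3$. Let $A'\subset A\times\Af^1$ be the set of $(x,y,z,s)$ with $(y,s)\neq(0,0)$, and put $G=R_{K/k}(A')$. Define $\Phi:G\to Y$ and an action of $\Gm^2$ on $G$ by
$$\Phi(x,y,z,s)=(s^2x,y,sz),\qquad(\lambda,\nu)\cdot(x,y,z,s)=(\lambda x,\lambda\nu^2y,\lambda\nu z,\nu s).$$
The action multiplies $\Phi$ by $\lambda\nu^2$, and $s=1$ is a section of $\Phi$.

All geometric fibers of $x:G\to R_{K/k}\Af^1$ are integral. The fiber over $x\in K^*$ is a big open subset of the affine space with coordinates $(z,s)$, on which $\nu$ acts with weight $1$. So $(G,\Gm^2)$ has (P) by Lemmas~\ref{lem:affine} and~\ref{lem:fib}(ii).

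The map $\Phi$ is smooth where $s$ is invertible. The vanishing locus of each conjugate of $s$ is irreducible and contains $(e,0)$, which maps to $e\in Y'$. Hence $\Phi^{-1}(Y')$ is big, and we conclude by Lemma~\ref{lem:fib}(i).
\end{proof}

Next we turn to quadric bundles. Let $\cX$ be a normal hypersurface of relative degree $2$ in a projective bundle over $\PP^1_k$. We assume:
\begin{itemize}
\item[$(*)$] the generic fiber has rank $m\geq3$, no geometric fiber has rank $0$, and at most one has rank $1$.
\end{itemize}
Let $M\subset\PP^1(\kbar)$ be the set of points whose fiber has rank at most $2$. Choose a smooth big open subset $X\subset\cX$ such that $\pi:X\to\PP^1$ is smooth outside the fibers over $M$. The fiber over $e\in M$ is a divisor $D+D'$ or $2D$. Let $\cD$ be the set of all these components, and let $f$ be the class of a fiber.

Over the open subset of $\PP^1$ where the rank is $m$ we define an \'etale cover $C$. It is the double cover parametrizing the two rulings if $m=4$, and the identity otherwise. The smooth locus of a geometric fiber of rank $m$ has as Picard group the free group on the corresponding points of $C$. By Tsen's theorem, restriction to the generic fiber of $\overline X$ gives an exact sequence
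\begin{equation}\label{eq:pic}
0\to\Lambda\to\Pic(\overline X)\to\ZZ[\pi_0(\overline C)]\to0.
\end{equation}
Here $\Lambda$ is generated by $f$ and $\cD$, with one relation $f=D+D'$ or $f=2D$ for each $e\in M$. By $(*)$, the group $\Lambda$ is torsion-free.

Fix $d\geq|M|+3$. Let $H\subset\mathrm{Hilb}^d(X)$ be the open set of subschemes which $\pi$ maps isomorphically onto a divisor of $\PP^1$. Let $\varpi:H\to\PP^d$ be the resulting map to the space of binary forms $F$ of degree $d$. These subschemes are curvilinear, so $H$ is smooth and geometrically integral. The non-reduced ones form a geometrically irreducible divisor $\Delta$, whose general member consists of a general tangent direction and $d-2$ general points. We have $H\setminus\Delta=X^{[d]}/\mathfrak S_d$, where $X^{[d]}\subset X^d$ is the set of tuples with distinct images in $\PP^1$.

Let $B\subset\PP^d$ be defined by $F(e)\neq0$ for all $e\in M$. Over $B$, the map $\varpi$ is the Weil restriction of a smooth morphism along the universal divisor. It is therefore smooth. Its geometric fibers are iterated affine bundles over products of fibers of $\pi$, so they are integral.

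Let $N:\Pic(\overline X)\to\Pic(\overline H)$ be the norm along the universal subscheme. Then $N(f)=\varpi^*\cO(1)$. The divisor $\Delta$ is the inverse image of the discriminant, and $\varpi$ is smooth at its generic point. Hence
\begin{equation}\label{eq:disc}
[\Delta]=(2d-2)N(f).
\end{equation}

\begin{lemma}\label{lem:norm}
We have $\kbar[H]^*=\kbar^*$, and $N$ is an isomorphism.
\end{lemma}

\begin{proof}
The geometric generic fiber of $\varpi$ is a big open subset of a product of normal quadrics. So a function with vertical divisor comes from $\PP^d$. The prime divisors of $\overline H$ outside $\varpi^{-1}(B)$ differ from $\Delta$, so they come from $X^{[d]}$. They are the divisors $D^{(d)}$ of subschemes meeting $D$, for $D\in\cD$, and $[D^{(d)}]=N(D)$. The hyperplane $F(e)=0$ pulls back to $D^{(d)}+D'^{(d)}$ or $2D^{(d)}$. Every other prime divisor of $\PP^d$ pulls back to a prime divisor. It follows that $\kbar[H]^*=\kbar^*$, and that $N$ maps $\Lambda$ isomorphically onto the group of vertical classes.

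The Picard group of the generic fiber of $\overline H\to\PP^d_{\kbar}$ injects into the Galois invariants of $\ZZ[C_F]$, where $C_F$ is the set of geometric points of $C$ above the roots of $F$. The variety of pairs $(F,c)$ with $c\in C_F$ is a projective bundle over $C$. Hence the Galois orbits in $C_F$ correspond to the components of $\overline C$, and $N$ maps $\ZZ[\pi_0(\overline C)]$ isomorphically onto the invariants. We conclude by \eqref{eq:pic}.
\end{proof}

\begin{prop}\label{prop:sym}
Every universal torsor $G\to H$ has property \textup{(P)}.
\end{prop}

\begin{proof}
We identify $\Pic(\overline H)$ with $\Pic(\overline X)$. The structure group $S$ is a torus. Let $S_1\subset S$ be the quasi-trivial subtorus dual to $\ZZ[\pi_0(\overline C)]$, so that $S/S_1$ is dual to $\Lambda$. Choose a coordinate $\tau$ on $\PP^1$ such that $\infty\notin M$ and such that the double fiber, if there is one, lies over $\tau=0$. We regard $F$ as a polynomial in $\tau$.

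\emph{Step 1. The base.} Sections of line bundles on $\overline H$ are eigenfunctions of $S$ on $\overline G$. By Hilbert's Theorem 90 we may lift $\varpi$ to a $k$-morphism $F:G\to\Af^{d+1}\setminus\{0\}$. For the same reason we may choose a Galois-equivariant family of functions $z_D$ on $\overline G$ cutting out the inverse images of the $D^{(d)}$. The torus $S$ acts on $F$ through $f$ and on $z_D$ through $D$. Comparing divisors, we get for each $e\in M$ an equation
\begin{equation}\label{eq:W}
F(e)=b_ez_Dz_{D'}\qquad\text{or}\qquad F(e)=b_ez_D^2,
\end{equation}
where $(b_e)$ is a Galois-equivariant family in $\kbar^*$. These equations in $(F,z)$ define a $k$-variety $W$, and we obtain an $S$-equivariant morphism $\psi:G\to W$. The subtorus $S_1$ acts trivially on $W$.

The variety $W$ is an affine space. Its coordinates are $z$ and the quotient of $F$ in the Euclidean division by $\prod_{e\in M}(\tau-e)$. Consider the invariant linear form on $\Lambda$ given by $f\mapsto2$ and $D\mapsto1$. A positive multiple of it extends to an invariant linear form on $\widehat S$. The corresponding cocharacter acts on our coordinates with positive weights. So $(W,S)$ has (P) by Lemma~\ref{lem:affine}.

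\emph{Step 2. Fibers in codimension at most $1$.} Let $w=(F,z)\in W(\kbar)$ with $F\neq0$. The following two cases cover the general point of every divisor of $\overline W$.
\begin{itemize}
\item No $z_D$ vanishes. Put $H_w=\varpi^{-1}(F)$.
\item Exactly one $z_D$ vanishes, and $F$ has distinct roots $e,\tau_2,\dots,\tau_d$. Put $H_w=D^\circ\times\prod_{i\geq2}X_{\tau_i}$, where $D^\circ$ is $D$ minus the other component of its fiber, if any.
\end{itemize}
In both cases $H_w$ is integral. The points of $G$ above $H_w$ are sent by $\psi$ to points $(\lambda F,z')$, where $z'$ has the same vanishing coordinates as $z$. By the presentation of $\Lambda$, such points form a single $S$-orbit. So the reduced fiber $G_w$ is a torsor over $H_w$ under the stabilizer $S_w$ of $w$.

The group $S_w/S_1$ is dual to the quotient of $\Lambda$ by $f$ and by the $D$ with $z_D\neq0$. This quotient is zero, unless the vanishing coordinate belongs to a double fiber $2D_0$. In that case it is $\ZZ/2$, generated by $D_0$.

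On the locus of the first case, $W$ is an $S/S_1$-torsor over $B$ and $G/S_1=H\times_BW$, so $\psi$ is smooth there. Moreover $z_D$ vanishes to order $1$ on $G$. Hence the fibers of $\psi$ over all points of codimension at most $1$ are geometrically integral, except possibly over the divisor $z_{D_0}=0$.

\emph{Step 3. The double fiber.} If there is no double fiber, put $W^+=W$ and $G^+=G$. Otherwise write $z_0=z_{D_0}$. As $D_0$ is open in a projective space, we may pick $x\in D_0(k)$. Let $\ell$ be a local equation of $D_0$ at $x$. Then $\tau=\varepsilon\ell^2$, where $\varepsilon$ is a unit at $x$. Put $c=-b_0/\varepsilon(x)\in k^*$.

Consider the \'etale cover of $G|_{H\setminus\Delta}$ on which one of the $d$ points is marked, and evaluate $\ell$ and $\varepsilon$ at the marked point. When this point is near $x$, the function $\zeta=z_0/\ell$ is a unit, and the divisor $\ell=0$ maps isomorphically onto an open subset of the divisor $z_0=0$ of $G$. Write $F=(\tau-\varepsilon\ell^2)F_1$. Then \eqref{eq:W} gives $b_0\zeta^2=-\varepsilon F_1(0)$. Thus
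$$F'(0)=c\zeta^2$$
at the points of $G$ lying over reduced subschemes which contain $x$.

The torus $S$ acts on $\zeta$ through the character $D_0$, whose kernel in $S_w$ is $S_1$. Let $w$ be a general point of $z_0=0$ and let $cu^2=F'(0)$. Then the locus $\zeta=u$ in the part of $G_w$ above $\{x\}\times\prod_{i\geq2}X_{\tau_i}$ is an $S_1$-torsor over this product. In particular it is geometrically integral.

Let $W^+\subset W\times\Af^2$ be defined by
$$F'(0)=cu^2+z_0u',\qquad(z_0,u)\neq(0,0),$$
and let $S$ act on $u$ and $u'$ through $D_0$. Dividing $F$ by $\tau\prod_e(\tau-e)$, we see that $W^+$ is a big open subset of an affine space with positive weights. So $(W^+,S)$ has (P). The projection $W^+\to W$ is smooth, and it is a trivial $\Af^1$-bundle where $z_0\neq0$. Put $G^+=G\times_WW^+$. By Lemma~\ref{lem:fib}(i), it suffices to prove (P) for $G^+$.

The fiber of $G^+$ over the generic point of the divisor $z_0=0$ of $W^+$ is smooth. We have just found a geometrically integral subvariety in it, so it is split. The other fibers in codimension at most $1$ are geometrically integral by Step 2. Thus $G^+\to W^+$ satisfies (a) and (b) of Lemma~\ref{lem:fib}(ii).

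\emph{Step 4. General fibers.} Let $w\in W^+(k)$ be general with $F$ irreducible. Put $K=k[\tau]/(F)$, and let $Q$ be the fiber of $\cX$ over this closed point. Then $H_w$ is a big open subset of $R_{K/k}(Q^{\sm})$, and $G^+_w$ is an $S_1$-torsor over it. The $S$-torsor $G|_{H_w}$ is induced from $G^+_w$. Hence the type of $G^+_w$ is the pull-back map
$$\lambda:\ZZ[\pi_0(\overline C)]\to\ZZ[C_F],$$
which is injective. If $G^+_w$ has no adelic point, then (P) holds trivially. Otherwise $Q$ has a smooth $K$-point by the Hasse--Minkowski theorem. By Lemmas~\ref{lem:descent} and~\ref{lem:quadric}, it remains to show that $H^1(k,\Coker\lambda)=0$ for $w$ in a Hilbert subset.

The geometric Galois group of the generic $C_F$ over $\PP^d$ can be read off from the cover $\overline C^d\to\PP^d$. It is $(\ZZ/2)^d\rtimes\mathfrak S_d$ if $\overline C$ is a connected double cover, and $\mathfrak S_d$ otherwise. It is the same over $W^+$, because the generic fiber of $W^+\dashrightarrow\PP^d$ is geometrically irreducible. So for $w$ in a Hilbert subset, the image of $\mathrm{Gal}(\kbar/k)$ in the permutations of $C_F$ contains this group.

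Now $H^1(k,\Coker\lambda)$ is the kernel of $H^2(k,\ZZ[\pi_0(\overline C)])\to H^2(k,\ZZ[C_F])$. Let $C_1$ be a component of $\overline C$ and $\Gamma_1\subset\mathrm{Gal}(\kbar/k)$ its stabilizer. By Shapiro's lemma, we must show that a character of $\Gamma_1$ is trivial if it is trivial on the stabilizers of the points of $C_F\cap C_1$. Since $d\geq3$, each of the two groups above is generated by elements with a fixed point in $C_F\cap C_1$, and it is transitive on this set. The subgroup of $\Gamma_1$ generated by the point stabilizers is therefore transitive. As it contains a point stabilizer, it equals $\Gamma_1$. This proves (c), and Lemma~\ref{lem:fib}(ii) completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first dispose of two degenerate cases, in which $V$ can be written down explicitly.

\begin{lemma}\label{lem:nonnormal}
Theorem~\ref{thm:main} holds if $V$ is not normal. Moreover, the pencil of a non-normal $V$ contains a form of rank at most $4$.
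\end{lemma}

\begin{proof}
As $V$ is a complete intersection, its singular locus has dimension $n-3$. A general section of $V$ by a $\PP^3$ is an integral curve of arithmetic genus $1$, which has at most one singular point. So the top-dimensional part of the singular locus is a linear space $\Sigma$ defined over $k$, say $x_0=x_1=x_2=0$. Let $y$ denote the other $n-2$ coordinates, and write
$$Q_i=\sum_{j=0}^2x_j\ell_{ij}(y)+q_i(x_0,x_1,x_2).$$
For $y\neq0$ the matrix $(\ell_{ij}(y))$ has rank exactly $1$, since $V$ is singular along $\Sigma$ and is not a cone. In a linear space of matrices of rank at most $1$, the nonzero members have a common kernel or a common image. After a change of bases, we may thus assume that only one column or only one row is nonzero.

In the first case $n=4$ and $Q_i=x_0y_i+q_i(x)$, which has rank at most $4$. As $V$ contains no plane, it meets $x_0=0$ only along $\Sigma$. So $V^{\sm}\simeq\Af^2_k$.

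In the second case $Q_1=q_1(x)$ defines a smooth conic $\Gamma$, we have $n\leq5$, and $Q_2=\sum_{j=0}^{n-3}x_jy_j+q_2(x)$. Under the hypothesis of the theorem, $\Gamma$ has a rational point. There are three possibilities.
\begin{itemize}
\item $n=4$ and $(0:0:1)\in\Gamma$. The fiber of $V\setminus\Sigma\to\Gamma$ over this point is empty, as $V$ contains no plane. So $V^{\sm}$ is an $\Af^1$-bundle over $\Af^1$, and $V^{\sm}\simeq\Af^2_k$.
\item $n=4$ and $(0:0:1)\notin\Gamma$. After subtracting a multiple of $Q_1$ and translating $y$, we have $q_2=0$. Then $y=a(x_1,-x_0)$ on $\widetilde V^{\sm}$. The coordinates $(x,a)$ identify $\widetilde V^{\sm}$ with the smooth locus of the affine cone of a quadric of rank $3$ in $\PP^3$. Lemmas~\ref{lem:descent} and~\ref{lem:quadric} apply.
\item $n=5$. We may assume $q_2=0$ and $q_1=x_0x_2-x_1^2$. The formulas $x=(s^2,su,u^2)$ and $y=(au,bu-as,-bs)$ identify $V^{\sm}$ with the complement of the line $s=u=0$ in $\PP^3$. Lemmas~\ref{lem:affine} and~\ref{lem:descent} apply.\qedhere
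\end{itemize}
\end{proof}

From now on $V$ is normal, unless otherwise stated. Then $\kbar[V^{\sm}]^*=\kbar^*$ and $\Pic(\overline V^{\sm})=\Cl(\overline V)$.

\begin{lemma}\label{lem:toric}
If two forms in the pencil have rank $3$, then $\overline V$ is a toric variety, and every universal torsor $\cT$ over $V^{\sm}$ has \textup{(P)}.
\end{lemma}

\begin{proof}
Over $\kbar$, each of the two forms involves a three-dimensional space of linear forms. These two spaces span all linear forms, so they meet in dimension at most $1$. A nondegenerate ternary form can be written as $uv-w^2$ in a basis containing any given nonzero linear form, up to scaling. Hence $\overline V$ is defined by binomials. Being integral, normal and contained in no hyperplane, it is toric.

By \cite{Cox}, $\overline\cT$ is a big open subset of the spectrum of a polynomial ring, whose variables correspond to the toric divisors. The degree map on $\Cl(\overline V)$ defines a cocharacter of the structure group, hence a grading of $R=\Gamma(\cT,\cO)$. The ring $R\otimes\kbar$ is a polynomial ring on generators of positive degree. So homogeneous lifts of a basis of $R_+/R_+^2$ generate $R$ freely. Thus $\cT$ is a big open subset of an affine space with positive weights, and Lemma~\ref{lem:affine} applies.
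\end{proof}

We now recall the quadric bundle attached to a smooth point of $V$ (cf.\ \cite[\S3]{CTSSD}). Put $\bQ=(Q_1,Q_2):k^{n+1}\to k^2$ and $\bB(x,y)=\bQ(x+y)-\bQ(x)-\bQ(y)$. We use the same letter for a point of a projective space and for a vector representing it. For $t\in\PP^1$ let $Q_t$ be $\bQ$ modulo the line spanned by $t$. These are the forms in the pencil.

Let $p$ be a smooth point of $V$, so that $\bB(p,\cdot)$ is onto. Let $\cX_p\subset\PP^1\times\PP(k^{n+1}/p)$ be the variety of pairs $(t,w)$ such that
$$\bB(p,w)=\rho t,\qquad\bQ(w)=\alpha t$$
for some scalars $\rho$ and $\alpha$. Its fiber over $t$ is the quadric defined by $Q_t$ on $p^\perp/p$, which has rank $\operatorname{rank}(Q_t)-2\geq1$. Let $f$ and $h$ be the pull-backs of $\cO(1)$ from the two factors. The vector
$$\varphi_p(t,w)=\alpha p-\rho w$$
is a zero of $\bQ$ and depends only on $w$ modulo $p$. Its coordinates are sections of $2h-f$. The equation $\rho=0$ is a section of $h-f$, and we write $E_p$ for its zero scheme.

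The lines on $V$ through $p$ are parametrized by the zeros of $\bQ$ in the space $\PP^{n-3}$ of tangent directions at $p$. We call $p$ \emph{good} if this zero locus has codimension $2$. For $n=4$ this means that it is empty.

\begin{lemma}\label{lem:good}
\begin{enumerate}[label=\upshape(\roman*)]
\item Some form in the pencil has rank at least $5$.
\item The good points form a dense open subset of $V$.
\item If $p$ is good, then $\cX_p$ is normal, $E_p$ is a prime divisor, and the vector $\varphi_p$ vanishes on no divisor. The rational map $\varphi_p$ contracts $E_p$ to $p$ and identifies $\cX_p\setminus E_p$ with a big open subset of $V$. It induces an isomorphism
\begin{equation}\label{eq:cl}
\varphi_p^*:\Cl(\overline V)/\langle\cO(1)\rangle\xrightarrow{\ \sim\ }\Cl(\overline\cX_p)/\langle h,f\rangle.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q_t$ have maximal rank $r$ in the pencil. Its kernel lies on $V$, for otherwise a nearby form would have larger rank. So the kernel lies in the singular locus. Kernels of distinct forms are disjoint, as $V$ is not a cone. If $r\leq4$, the singular locus thus contains infinitely many disjoint linear spaces of dimension $n-4$. This contradicts normality.

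(ii) The condition is open. Suppose that no point is good, and let $V_0$ be a general section of $\overline V$ by a $\PP^4$. It is an integral surface with finitely many singular points, and by (i) it is not a cone. At a smooth point of $V_0$, the tangent directions form a line in $\PP^{n-3}$, which meets the zero locus of $\bQ$. So $V_0$ is covered by lines. As $V_0$ is not a cone, a general line of a covering family avoids the singular points. Its self-intersection is nonnegative, but adjunction gives $-1$. This is a contradiction.

(iii) The map $x\mapsto(\bB(p,x),x)$ is an isomorphism from $V\setminus T_pV$ onto $\cX_p\setminus E_p$, with inverse $\varphi_p$. The set $V\cap T_pV$ is the union of $p$ and the lines through $p$, so it has codimension $2$ in $V$. The scheme $E_p\subset\PP^1\times\PP^{n-3}$ is given by $t_2Q_1(w)=t_1Q_2(w)$. It is geometrically integral, because $Q_1$ and $Q_2$ are coprime on $\PP^{n-3}$. At its generic point $\cX_p$ is therefore regular, and $\alpha\neq0$ there. So $\cX_p$ is a hypersurface in a projective bundle which is regular in codimension $1$, hence normal. Finally $\Cl(\overline\cX_p)/\langle h-f\rangle=\Cl(\overline V)$, and $2h-f$ corresponds to $\cO(1)$.
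\end{proof}

Suppose now that $V^{\sm}(k)\neq\varnothing$ and that at most one form in the pencil has rank $3$. Then $V$ is $k$-unirational \cite[Proposition 2.3]{CTSSD}, so its rational points are Zariski dense. Fix a good rational point $p$. By Lemma~\ref{lem:good}, the bundle $\cX=\cX_p$ satisfies $(*)$. Let $X$, $d$ and $H$ be as in Section~\ref{sec:sym}.

\begin{prop}\label{prop:mu}
There are a big open subset $H'\subset H$, a flat morphism $\mu:H'\to V^{\sm}$ with a rational section, and a line bundle $\mathscr L$ on $H'$, such that $\mu^*$ and $\mathscr L$ define an isomorphism
$$\Pic(\overline V^{\sm})\oplus\ZZ\xrightarrow{\ \sim\ }\Pic(\overline{H'}).$$
\end{prop}

\begin{proof}
\emph{Step 1. Definition.} Let $x_i=(t_i,w_i)$, $1\leq i\leq j$, be points of $\cX_p$ in distinct fibers. Any two of the $t_i$ form a basis of the plane. So there are unique linear forms $L_1,\dots,L_j$ in $c=(c_0,\dots,c_j)$ such that
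\begin{equation}\label{eq:L}
\bQ(c_0p+c_1w_1+\dots+c_jw_j)=\sum_{i=1}^jc_iL_i(c)\,t_i.
\end{equation}
Write $L_i=\sum_la_{il}c_l$, and define the vector
$$\mu_j^p(x_1,\dots,x_j)=\det\begin{pmatrix}p&w_1&\cdots&w_j\\a_{10}&a_{11}&\cdots&a_{1j}\\ \vdots&\vdots&&\vdots\\a_{j0}&a_{j1}&\cdots&a_{jj}\end{pmatrix}.$$
By Cramer's rule it corresponds to a common zero of the $L_i$, so it is a zero of $\bQ$. We have $\mu_1^p=\varphi_p$.

By the uniqueness in \eqref{eq:L}, adding a multiple of $p$ to $w_i$ is a column operation. Scaling $w_i$ scales one row and one column, and scaling $t_i$ scales one row by the inverse factor. Permuting the $x_i$ permutes rows and columns in the same way. Hence the coordinates of $\mu_d^p$ are symmetric sections of $(2h-f)^{\boxtimes d}$ on $X^{[d]}$. In other words, they are sections of $N(2h-f)$ on $H\setminus\Delta$.

\emph{Step 2. Elimination.} Let $x_1$ be general. We may choose $w_1$ with $a_{11}\neq0$. For $t\neq t_1$ let $\sigma_t$ be the reflection in $w_1$ for the form $Q_t$. From \eqref{eq:L} we get
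$$\sigma_t(p)=p':=p-\frac{a_{10}}{a_{11}}w_1,\qquad\sigma_{t_i}(w_i)=w_i-\frac{a_{1i}}{a_{11}}w_1\quad(i\geq2).$$
The vector $p'$ is independent of $t$ and represents the general point $\varphi_p(x_1)$ of $V$, which is good. So $\theta(t,w)=(t,\sigma_tw)$ is an isomorphism $\cX_p\to\cX_{p'}$ over $\PP^1\setminus\{t_1\}$, and it preserves $h$.

The displayed vectors correspond to the basis of the hyperplane $L_1=0$ with coordinates $c_0,c_2,\dots,c_j$. On this hyperplane, \eqref{eq:L} becomes the identity \eqref{eq:L} for $p'$ and $\theta x_2,\dots,\theta x_j$. Clearing the row of $L_1$ by column operations, we obtain
$$\mu_j^p(x_1,\dots,x_j)=a_{11}\,\mu_{j-1}^{p'}(\theta x_2,\dots,\theta x_j).$$
We repeat this. For $i\geq1$ and general $\xi=(x_1,\dots,x_i)$ we get a good point $p_\xi$ and an isomorphism $\theta_\xi:\cX_p\to\cX_{p_\xi}$ over $\PP^1\setminus\{t_1,\dots,t_i\}$ preserving $h$. The map $\xi\mapsto p_\xi$ is dominant onto $V$. Up to a nonzero factor depending only on $\xi$,
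\begin{equation}\label{eq:rec}
\mu_d^p(\xi,x_{i+1},\dots,x_d)=\mu_{d-i}^{p_\xi}(\theta_\xi x_{i+1},\dots,\theta_\xi x_d).
\end{equation}
For $i=d-1$, this says that $\mu_d^p(\xi,\cdot)$ is the birational map $\varphi_{p_\xi}\circ\theta_\xi$. In particular $\mu_d^p$ defines a dominant rational map $\mu:H\dashrightarrow V$.

\emph{Step 3. No divisor is contracted.} We work over $\kbar$. Let $A\subset X^{[d]}$ be a prime divisor. It dominates the product of some $d-1$ of the factors, and by symmetry we may take the first $d-1$. For general $\xi\in X^{[d-1]}$, the fiber $A_\xi$ is a divisor. By \eqref{eq:rec} and Lemma~\ref{lem:good}(iii), the vector $\mu_d^p$ does not vanish identically on $A$. If $\theta_\xi(A_\xi)$ has a component not contained in $E_{p_\xi}$, then the closure of $\mu(A)$ contains a divisor of $V$. Otherwise it contains $p_\xi$ for general $\xi$, so it is all of $V$.

It remains to treat $\Delta$. Let $q,y,y'$ be general points of $V$. Apply \eqref{eq:L} with base point $q$ and with $w_1=y$, $w_2=y'$. The plane $\langle q,y,y'\rangle$ meets $V$ along $c_1L_1=c_2L_2=0$. Three of these four points are $q$, $y$ and $y'$, and $\mu_2^q$ is the fourth.

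This fourth point has a second description. Let $R\not\subset V$ be a line on a quadric $Q_t=0$ of the pencil. Suppose that the tangent hyperplane to this quadric at $q\in V$ meets $R$ in a single point $l$, and that $l\notin V$. Let $\iota_R(q)$ be the second intersection of the line $\langle q,l\rangle$ with $V$. Under these open conditions, $\iota_R(q)$ is a regular function of $(q,R)$. It is an involution in $q$, because $q$ and $\iota_R(q)$ determine the same $l$. The plane $\langle q,R\rangle$ meets the quadric along $R\cup\langle q,l\rangle$. So $\iota_R(q)$ is the fourth point when $R=\langle y,y'\rangle$.

Now let $R$ be a general tangent line to $V$ at a general point $y$. It lies on a unique quadric $Q_t=0$, which is smooth at $y$, and it meets $V$ only at $y$. As $V$ spans $\PP^n$, a general $q\in V$ is not orthogonal to $y$ for $Q_t$. So the open conditions hold at $(q,R)$.

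Apply \eqref{eq:rec} with $i=d-2\geq1$. Since $\varphi_{p_\xi}\circ\theta_\xi$ is birational and $\xi\mapsto p_\xi$ is dominant, a general point of $\Delta$ gives a general pair $(q,R)$, with $q=p_\xi$ and $R$ a tangent line. By continuity, its image under $\mu$ is $\iota_R(q)$. As $\iota_R$ is an involution, $\Delta$ dominates $V$.

Thus $\mu$ sends each point of codimension at most $1$ to a point of codimension at most $1$. Such a point lies in $V^{\sm}$, and its local ring is a field or a discrete valuation ring. So $\mu$ is a flat morphism to $V^{\sm}$ on a big open subset $H'\subset H$.

\emph{Step 4. The section and the Picard group.} By Step 3, the sections of $N(2h-f)$ which define $\mu$ have no common divisorial zero on $H\setminus\Delta$. So $\mu^*\cO(1)$ differs from $N(2h-f)$ by a multiple of $\Delta$. By \eqref{eq:disc},
$$\mu^*\cO(1)=N(2h+(2b+1)f)$$
for some $b\in\ZZ$. Put $\mathscr L=N(h+bf)$. The classes $N(h)$ and $N(f)$ are independent by \eqref{eq:pic} and Lemma~\ref{lem:norm}. So $\mu^*\cO(1)$ and $\mathscr L$ form a basis of $\langle N(h),N(f)\rangle$.

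Choose a general $\xi\in X^{[d-1]}(k)$, and let $X^*$ be $X$ minus the fibers through the points of $\xi$. Let $s:X^*\to H$ send $x$ to $\xi+x$. As $\xi$ is general, $s^{-1}(H')$ is big in $X^*$. The composite $\mu\circ s=\varphi_{p_\xi}\circ\theta_\xi$ is birational, so $\mu$ has a rational section over $k$.

The map $s^*\circ N$ is restriction to $X^*$, and $\Pic(\overline{X^*})=\Pic(\overline X)/\langle f\rangle$. By Lemma~\ref{lem:norm}, the second map in
$$\Pic(\overline V^{\sm})/\langle\cO(1)\rangle\xrightarrow{\ \mu^*\ }\Pic(\overline{H'})/\langle N(h),N(f)\rangle\xrightarrow{\ s^*\ }\Pic(\overline{X^*})/\langle h\rangle$$
is an isomorphism. Through $\theta_\xi$, the last group is $\Cl(\overline\cX_{p_\xi})/\langle h,f\rangle$, and the composite is the isomorphism \eqref{eq:cl} for $p_\xi$. So the first map is an isomorphism too. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsor}]
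We show that every universal torsor $\cT\to V^{\sm}$ has (P). By Lemma~\ref{lem:toric}, we may assume that at most one form in the pencil has rank $3$. Let $G$ be the fiber product over $H'$ of $\mu^*\cT$ and the $\Gm$-torsor attached to $\mathscr L$. By Proposition~\ref{prop:mu}, it is a universal torsor over $H'$. It extends to $H$, so it has (P) by Proposition~\ref{prop:sym}. The projection $G\to\cT$ is flat and equivariant. It has a rational section, because $\mu$ has one and line bundles are generically trivial. So $\cT$ has (P) by Lemma~\ref{lem:fib}(i).

This proves (i). Part (ii) follows from Lemma~\ref{lem:descent} with $S$ trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nonnormal} we may assume that $V$ is normal. We have just seen that all universal torsors over $V^{\sm}$ have (P). The $\Gm$-torsor $\widetilde V^{\sm}\to V^{\sm}$ has injective type. Let $(y_v)\in\widetilde U(\Ad_k)^{\Br_1}$. Take a box for $\widetilde U$ which contains $(y_v)$, is small off $v_0$, and has as $\Omega_{v_0}$ the cone over a small neighbourhood of the image of $y_{v_0}$. It contains a rational point by Lemma~\ref{lem:descent}.
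\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uncond}]
Here $V$ need not be normal. It is geometrically rational, by the descriptions in Lemmas~\ref{lem:nonnormal} and~\ref{lem:good} and by Tsen's theorem. So the Brauer group of a smooth compactification of $V^{\sm}$ is algebraic. If $\widetilde U(\Ad_k)^{\Br_1}$ is nonempty, Theorem~\ref{thm:points} therefore gives a smooth rational point, and Theorem~\ref{thm:main} applies.

Under the rank conditions, $V$ is normal by Lemma~\ref{lem:nonnormal}. For a good geometric point $p$ we have $M=\varnothing$ and $m\geq5$. By \eqref{eq:pic} and \eqref{eq:cl}, the class $\cO(1)$ generates $\Cl(\overline V)$. Over $\kbar$, the variety $\widetilde U$ thus has trivial Picard group and only constant units. So $\Br_1(\widetilde U)$ consists of constant classes.
\end{proof}

\begin{remark}\label{rem:sharp}
\begin{enumerate}[label=\arabic*)]
\item The surface $x_0x_3=x_1^2$, $x_0x_4=x_2^2$ has $V^{\sm}\simeq\Af^2$ and $\widetilde V^{\sm}\simeq\Af^2\times\Gm$. Take $k=\QQ$ and let $v_0$ be a prime $\ell$. Consider the adelic points $(0,0,\lambda_v)$ with $\lambda_\infty>0$ and $\lambda_v=1$ for all finite $v$. They are orthogonal to the whole Brauer group. A rational point which is integral at all primes other than $\ell$ has $\lambda\in\pm\ell^{\ZZ}$, so it cannot approximate a general $\lambda_\infty$. Hence the exception in Theorem~\ref{thm:main} is necessary.
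\item In contrast with Theorem~\ref{thm:wxz}, the obstruction can be nontrivial for every $n\geq5$. Let $k=\QQ$, $v_0=\infty$, and let $V$ be given by $x_0x_2-x_1^2=q(x_3,\dots,x_n)=0$ with $q$ nondegenerate and isotropic. Then $\widetilde V^{\sm}$ is a product of two punctured cones. Integral points of the first have $x_0=\pm s^2$, so they cannot approximate the $5$-adic point $(2,2,2)$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rem:open}
Let $V$ be smooth and $n=4$ or $5$. A point of $V(\Ad_k)^{\Br}$ lifts to a universal torsor, whose algebraic Brauer group is constant \cite{CTS87}. It therefore lifts to $\widetilde V(\Ad_k)^{\Br_1}$. So the hypothesis $V(k)\neq\varnothing$ can be dropped from Theorem~\ref{thm:main} if and only if the Brauer--Manin obstruction is the only obstruction to the Hasse principle for $V$. This is open in general; see \cite{MS} for conditional results.
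\end{remark}

\begin{thebibliography}{CTSSD87}

\bibitem[Bru78]{Bru} A. Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{286} (1978), A679--A681.

\bibitem[CX18]{CX} Y. Cao and F. Xu, \emph{Strong approximation with Brauer--Manin obstruction for toric varieties}, Ann. Inst. Fourier \textbf{68} (2018), 1879--1908.

\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem[CTSSD87]{CTSSD} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces, I, II}, J. Reine Angew. Math. \textbf{373} (1987), 37--107; \textbf{374} (1987), 72--168.

\bibitem[CTS92]{CTSk} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{Approximation faible pour les intersections de deux quadriques en dimension $3$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{314} (1992), 127--132.

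\bibitem[CTX13]{CTX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Strong approximation for the total space of certain quadric fibrations}, Acta Arith. \textbf{157} (2013), 169--199.

\bibitem[CT88]{CorT} D. F. Coray and M. A. Tsfasman, \emph{Arithmetic on singular Del Pezzo surfaces}, Proc. London Math. Soc. (3) \textbf{57} (1988), 25--87.

\bibitem[Cox95]{Cox} D. A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[Eke90]{Eke} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, Birkh\"auser, 1990, 241--249.

\bibitem[HS13]{HS} D. Harari and A. N. Skorobogatov, \emph{Descent theory for open varieties}, Torsors, \'etale homotopy and applications to rational points, London Math. Soc. Lecture Note Ser. 405, 2013, 250--279.

\bibitem[HB18]{HB} D. R. Heath-Brown, \emph{Zeros of pairs of quadratic forms}, J. Reine Angew. Math. \textbf{739} (2018), 41--80.

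\bibitem[Mol23]{Mol} A. Molyakov, \emph{Le principe de Hasse pour les intersections de deux quadriques dans $\PP^7$}, arXiv:2305.00313.

\bibitem[MS24]{MS} A. Morgan and A. N. Skorobogatov, \emph{Hasse principle for intersections of two quadrics via Kummer surfaces}, arXiv:2407.16459.

\bibitem[Sal88]{Sal} P. Salberger, \emph{Zero-cycles on rational surfaces over number fields}, Invent. Math. \textbf{91} (1988), 505--524.

\bibitem[SS91]{SS} P. Salberger and A. N. Skorobogatov, \emph{Weak approximation for surfaces defined by two quadratic forms}, Duke Math. J. \textbf{63} (1991), 517--536.

\bibitem[Ser08]{Ser} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[TZ26]{TZ} Y. Tschinkel and Z. Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.

\bibitem[Wei21]{Wei21} D. Wei, \emph{Strong approximation for a toric variety}, Acta Math. Sinica (English Ser.) \textbf{37} (2021), 95--103.

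\bibitem[Wei26]{Wei26} D. Wei, \emph{Intersections of two quadrics in $\mathbf P^5$ and $\mathbf P^6$}, arXiv:2612.12782.

\bibitem[WXZ24]{WXZ} D. Wei, J. Xu and Y. Zhu, \emph{Strong approximation for the intersection of two quadrics}, arXiv:2412.01144.

\bibitem[Zha26a]{Zha1} C. Zhang, \emph{Arithmetic purity of strong approximation for complete intersections of large dimension}, arXiv:2608.27027.

\bibitem[Zha26b]{Zha2} C. Zhang, \emph{Arithmetic purity of strong approximation for certain del Pezzo varieties}, arXiv:2612.19883.

\end{thebibliography}

\end{document}
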